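\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\1}{\mathbf{1}}

\title{\bf A Short Proof of Cluster Recovery by Personalized PageRank on Random Neighborhood Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Green, Balakrishnan and Tibshirani bounded the error with which Personalized PageRank (PPR), run on the neighborhood graph of an i.i.d.\ sample, recovers a candidate cluster. Their bound involves the population normalized cut, conductance, and local spread of the cluster. We give a short, self-contained proof of their theorem. We show that the population random walk mixes, and carry this fact to the sample one step at a time with Hoeffding's inequality. The conductance of the sample graph is never estimated, so neither optimal transport nor Lov\'asz--Simonovits curves are needed. The argument also gives more: the failure probability is exponentially small, no boundary regularity is required, and the squared logarithm in the error bound becomes a single logarithm.
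\end{abstract}

\section{Introduction}

Local clustering seeks the group to which one given data point belongs, without partitioning the whole data set. A standard method is Personalized PageRank (PPR), which runs a short random walk from the given point and keeps the vertices where the walk is likely to stop.

When the data are sampled from a distribution on $\Rd$, one would like to know which subsets of $\Rd$ this method finds. Green, Balakrishnan and Tibshirani \cite{gbt} answered this question with their recovery theorem for a generic cluster \cite[Theorem~3]{gbt}. The purpose of this paper is to give a simpler proof of that theorem. We first set out the algorithm and the quantities in the bound, and then describe the argument.

\subsection{PPR Clustering}

Let $G=(V,E)$ be a finite undirected graph. For $S\subseteq V$, let $\vol(S)=\sum_{u\in S}\deg(u)$, and let $\cut(S)$ count the edges between $S$ and $V\setminus S$. The lazy random walk stays put with probability $1/2$ and otherwise moves to a uniformly chosen neighbor; at an isolated vertex it always stays put. Call its transition matrix $W$. The PPR vector with seed $v$ and teleportation parameter $\alpha\in(0,1)$ solves $p_v=\alpha e_v+(1-\alpha)p_vW$, that is,
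\begin{equation}\label{eq:ppr}
p_v(u)=\alpha\sum_{j\ge0}(1-\alpha)^jW^j(v,u).
\end{equation}
Its sweep cuts are the sets $S_{\beta,v}=\{u: p_v(u)>\beta\deg(u)\}$. Given a range $(L,U)$, the algorithm outputs the sweep cut $\wh C$ with $\beta\in(L,U)$ that has the least normalized cut. Our bounds hold for every sweep cut in the range, so this selection rule will play no role.

\subsection{PPR on a Neighborhood Graph}

Let $X=\{x_1,\dots,x_n\}$, $n\ge2$, be drawn i.i.d.\ from a distribution $\Pbb$ with a density on $\Rd$. Fix $r>0$ and put $K(x,y)=\1\{\|x-y\|\le r\}$. The neighborhood graph $G_{n,r}$ has vertex set $X$, and joins distinct $x_i,x_j$ when $K(x_i,x_j)=1$. The candidate cluster is a measurable set $\cC\subseteq\Rd$ with $\Pbb(\cC)>0$. The error of an estimate $S\subseteq X$ is $\vol(S\,\triangle\,\cC[X])$, where $\cC[X]=\cC\cap X$ and volumes are computed in $G_{n,r}$.

\subsection{Population Normalized Cut, Conductance, and Local Spread}

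The population cut and volume of a set $\cS\subseteq\Rd$ are
\[
\cut_\Pbb(\cS)=\int_{\cS}\int_{\cS^c}K\,d\Pbb\,d\Pbb,\qquad
\vol_\Pbb(\cS)=\int_{\cS}\int_{\Rd}K\,d\Pbb\,d\Pbb .
\]
The degree and total volume \emph{inside} $\cC$ are
\[
D(x)=\int_{\cC}K(x,y)\,d\Pbb(y),\qquad M=\int_\cC D\,d\Pbb\le\vol_\Pbb(\cC).
\]
The \emph{normalized cut}, \emph{conductance}, and \emph{local spread} of $\cC$ are
\[
\Phi=\frac{\cut_\Pbb(\cC)}{\min\{\vol_\Pbb(\cC),\vol_\Pbb(\cC^c)\}},\quad
\Psi=\inf_{\cS\subseteq\cC}\frac{\int_\cS\int_{\cC\setminus\cS}K\,d\Pbb\,d\Pbb}{\min\{\int_\cS D\,d\Pbb,\int_{\cC\setminus\cS}D\,d\Pbb\}},\quad
s=\inf_{x\in\cC}\frac{D(x)^2}{M}.
\]
The infimum in $\Psi$ is over measurable sets with a nonzero denominator, and $\Phi=0$ if $\cut_\Pbb(\cC)=0$. In \cite{gbt}, $\Psi$ and $s$ are written using the conditional law $\Pbb(\cdot\mid\cC)$. The factors of $\Pbb(\cC)$ cancel, so the definitions agree.

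\subsection{Main Results}

The following is an informal version of Theorem~\ref{thm:main}.

\begin{theorem}[Informal]
Suppose $s,\Psi>0$ and PPR is suitably tuned. Outside an event of probability exponentially small in $n$, the seeds $v\in\cC[X]$ for which
\[
\frac{\vol(\wh C\,\triangle\,\cC[X])}{\vol(\cC[X])}\le c\cdot\frac{\Phi\,\ln(16/s)}{\Psi^2}
\]
make up at least half the volume of $\cC[X]$. Here $c$ is a universal constant.
\end{theorem}

The formal version implies the theorem of \cite{gbt}, with the same tuning ranges and the same constant in the error bound (Corollary~\ref{cor:gbt}).

The proof in \cite{gbt}, the only earlier one we know, first passes from population conductance to sample conductance, and then from sample conductance to mixing. Both passages are hard. The first must control all subsets of the sample at once, and uses the $\infty$-transportation theorem of \cite{gts}. The second must avoid the usual $\log n$ penalty for starting at a single vertex. It uses a refined analysis of the Lov\'asz--Simonovits curve \cite{ls90}, followed by an upgrade from total variation to pointwise bounds.

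We take the two passages in the opposite order, which makes both easy. In the population, one move of the walk already has a density bounded by $1/s$, so Cheeger's and the Cauchy--Schwarz inequalities give pointwise mixing. The number of steps required does not depend on $n$. To reach the sample we therefore need to control only a fixed number of explicit functions per vertex, for which Hoeffding's inequality suffices.

\subsection{Related Work}

\paragraph{Local clustering.}
Selecting good seeds by Markov's inequality goes back to Andersen, Chung and Lang \cite{acl}. Comparing PPR on a graph with PPR on the subgraph induced by the cluster is due to Allen-Zhu, Lattanzi and Mirrokni \cite{alm}, and is also the starting point of \cite{gbt}. Our Lemma~\ref{lem:fixed} is a coupling version of their argument, and the idea is theirs. Statistical guarantees in a different random graph model appear in \cite{hfm}.

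\paragraph{Mixing and population limits.}
Cheeger's inequality for Markov chains is due to Lawler and Sokal \cite{lawler} and Sinclair and Jerrum \cite{sj}; we include the standard proof. Its use with a start of bounded density is familiar from \cite{ls93}, and the use of local spreading to reduce the start penalty from \cite{klm}. Applying concentration to fixed population functions, and then propagating the error through a stable graph operator, is also an established technique. It is used for PageRank with a shrinking radius in \cite{yco} and for graph convolutional networks in \cite{kbv}. Our contribution is to apply it to the population transition densities, and to observe that this replaces both hard parts of the proof in \cite{gbt}.

\subsection{Organization}
\begin{itemize}
\item Section~\ref{sec:recovery} states the three steps of the argument and the recovery theorem.
\item Section~\ref{sec:discussion} discusses the scope of the proof.
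\item Appendices~\ref{app:fixed}--\ref{app:main} contain all proofs. The only probabilistic estimates quoted there are Hoeffding's.
\end{itemize}

\section{Recovery of a Generic Cluster with PPR}\label{sec:recovery}

We first reduce recovery to a lower bound on PPR in the induced subgraph. We then prove a lower bound of this kind for the population walk, and transfer it to the sample.

\subsection{The Fixed Graph Case}

For $C\subseteq V$, let $\deg_C$, $\wt W$ and $\wt p_v$ denote the degree, lazy walk matrix and PPR vector of the induced subgraph $G[C]$. The vectors $p_v$ and $\wt p_v$ always use the same $\alpha$.

\begin{lemma}\label{lem:fixed}
Let $C\subseteq V$ be nonempty with $\deg_C\ge1$ on $C$, and put $\phi=\cut(C)/\vol(C)$. For each $\alpha_0\in(0,1)$ there is a set $C^g\subseteq C$ with $\vol(C^g)\ge\vol(C)/2$ and the following property. If $v\in C^g$, $\alpha\in[\alpha_0,1)$, $0<\beta\le1/\vol(C)$, and
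\begin{equation}\label{eq:hyp}
\wt p_v(u)\ge\tfrac32\beta\deg_C(u)\quad\text{for all }u\in C,
\end{equation}
then $\vol(S_{\beta,v}\,\triangle\,C)\le3\phi/(\alpha_0\beta)$.
\end{lemma}

\subsection{Mixing of the Population Walk}

From now on assume $s,\Psi>0$. Since $(\inf_\cC D)^2=sM\ge s\,\Pbb(\cC)\inf_\cC D$, we have
\begin{equation}\label{eq:D}
s\,\Pbb(\cC)\le D(x)\le\Pbb(\cC)\quad\text{for all }x\in\cC.
\end{equation}
In particular $s\le1$. Also $\Psi\le1$, because a cut is at most the volume of either side.

The population walk on $\cC$ has stationary law $\pi(dx)=D(x)\Pbb(dx)/M$. Its transition density with respect to $\pi$, and its transition operator, are
\[
k(x,y)=\frac{M\,K(x,y)}{D(x)D(y)},\qquad
Tf(x)=\int_\cC k(x,y)f(y)\,\pi(dy)=\frac1{D(x)}\int_\cC K(x,y)f(y)\,d\Pbb(y).
\]
The density $k$ is symmetric and takes values in $[0,1/s]$, and $T1=1$. Let $H=(I+T)/2$ be the lazy operator, and for $y\in\cC$ define
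\[
f_0^y=k(\cdot,y),\qquad f_{j+1}^y=Hf_j^y .
\]
Because $H$ averages, each $f_j^y$ takes values in $[0,1/s]$.

\begin{proposition}\label{prop:pop}
For all $x,y\in\cC$ and $j\ge0$,
\[
|f_j^y(x)-1|\le\frac2s\Bigl(1-\frac{\Psi^2}4\Bigr)^j.
\]
\end{proposition}

\subsection{Sample-to-Population Results}

Set
\[
t=\Bigl\lceil\frac{4\ln(16/s)}{\Psi^2}\Bigr\rceil,\qquad
\varepsilon=\frac{s^2\,\Pbb(\cC)}{8t},\qquad
N=n(n-1)\vol_\Pbb(\cC).
\]
Note that $t\ge12$, and that Proposition~\ref{prop:pop} gives $f_t^y\ge7/8$ everywhere. The number $N$ is the expected volume of $\cC[X]$. The next result says that the sample walk has also spread over the cluster after $t+1$ steps.

\begin{proposition}\label{prop:sample}
Let $G=G_{n,r}$ and $C=\cC[X]$. With probability at least $1-2(t+1)n^2e^{-(n-1)\varepsilon^2/2}$, we have $\deg_C\ge1$ on $C$ and
\begin{equation}\label{eq:minor}
\wt W^{t+1}(v,u)\ge\frac{\deg_C(u)}{3N}\quad\text{for all }u,v\in C.
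\end{equation}
\end{proposition}

\subsection{Cluster Recovery}

Let $\mu=\cut_\Pbb(\cC)$ if this is positive, and $\mu=\vol_\Pbb(\cC)$ otherwise. Define
\[
\alpha_*=\frac{\Psi^2}{50\ln(16/s)},\qquad
\omega_n=2(t+1)n^2e^{-(n-1)\varepsilon^2/2}+3e^{-\lfloor n/2\rfloor\mu/75}.
\]

\begin{theorem}\label{thm:main}
Suppose $s,\Psi>0$. With probability at least $1-\omega_n$, the following holds. For every $\alpha_0\in(0,\alpha_*]$ there is a set $\cC[X]^g\subseteq\cC[X]$ with $\vol(\cC[X]^g)\ge\vol(\cC[X])/2$ such that
\begin{equation}\label{eq:main}
\frac{\vol(S_{\beta,v}\,\triangle\,\cC[X])}{\vol(\cC[X])}\le\frac{6\,\Phi}{\alpha_0\,\beta N}
\end{equation}
for all $v\in\cC[X]^g$, $\alpha\in[\alpha_0,\alpha_*]$ and $0<\beta\le1/(5N)$.
\end{theorem}

We now state the theorem of \cite{gbt}. It assumes the following.
\begin{itemize}
\item[(A1)] The density of $\Pbb(\cdot\mid\cC)$ is bounded away from $0$ and $\infty$ on $\cC$.
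\item[(A2)] The set $\cC$ is bounded, connected and open, with Lipschitz boundary if $d\ge2$.
\end{itemize}
For $\delta\in(0,1/4)$, put
\[
\alpha_\delta=\frac{\ln2}{17}\cdot\frac{\Psi^2}{\ln^2\bigl(32/((1-4\delta)s)\bigr)},\qquad
\kappa_\delta=\frac{(1+3\delta)(1+2\delta)}{(1-4\delta)^2(1-\delta)}\cdot\frac{\Phi}{\alpha_\delta}.
\]
The algorithm is called \emph{$\delta$-well-initialized} if
\[
(1-4\delta)^2\,\frac{\alpha_\delta}2\le\alpha<(1-2\delta)^2\,\frac{\alpha_\delta}2,\qquad
(L,U)\subseteq\Bigl(\frac1{5(1+2\delta)N},\frac1{5(1+\delta)N}\Bigr).
\]

\begin{corollary}[Theorem 3 of \cite{gbt}]\label{cor:gbt}
Assume (A1) and (A2), and fix $\delta\in(0,1/4)$. With probability at least $1-\omega_n$, there is a set $\cC[X]^g\subseteq\cC[X]$ with $\vol(\cC[X]^g)\ge\vol(\cC[X])/2$ such that every $\delta$-well-initialized run from a seed in $\cC[X]^g$ satisfies
\[
\frac{\vol(\wh C\,\triangle\,\cC[X])}{\vol(\cC[X])}\le60\,\kappa_\delta .
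\]
\end{corollary}

A few comments relate these statements to the original.
\begin{itemize}
\item In \cite{gbt}, $n$ must satisfy three lower bounds, and the failure probability is
\[
B_2/n+4e^{-b_1\delta^2n}+(2n+2)e^{-b_2\delta^2n}+(n+1)e^{-b_3n},
\]
for positive constants depending only on $\Pbb$, $\cC$ and $r$. Our $\omega_n$ does not involve $\delta$ and decays exponentially. Taking $B_2=\sup_n n\omega_n<\infty$ gives the original statement for every $n\ge2$, whatever the other constants are.
\item With $\alpha=\alpha_0=\alpha_*$ and $\beta=1/(5N)$, the bound \eqref{eq:main} is $1500\,\Phi\ln(16/s)/\Psi^2$. It has one logarithm where $\kappa_\delta$ has two.
\item Assumptions (A1) and (A2) serve only to ensure that $s,\Psi>0$. The upper bound on the density and the Lipschitz boundary are not used.
\end{itemize}

\section{Discussion}\label{sec:discussion}

PPR needs only a one-sided bound on the transition probabilities of the sample walk, and such a bound is easier to obtain from the population than a bound on conductance. Accordingly, we do not recover the estimates of \cite{gbt} on sample conductance or on the mixing time of a general graph, which are of interest in their own right. Nor do we revisit its geometric estimates for density clusters or its negative result. The application to density clusters there consists of inserting those estimates into the theorem proved here.

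The sample size at which $\omega_n$ becomes small is polynomial in $1/s$, $1/\Psi$, $1/\Pbb(\cC)$ and $1/\mu$. The dimension enters only through these quantities, although $s$ can be exponentially small in $d$. We have not tried to optimize the powers.

\appendix

\section{Fixed Graph Results}\label{app:fixed}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
Let $(Y_j)$ be the lazy walk on $G$, let $\sigma$ be its first time outside $C$, and put $\ell(v)=\Ebb_v(1-\alpha_0)^\sigma$. The measure $\deg(\cdot)$ is stationary, so for each $j\ge1$,
\[
\sum_{v\in C}\deg(v)\Pr\nolimits_v(\sigma=j)\le\sum_{v\in V}\deg(v)\Pr\nolimits_v(Y_{j-1}\in C,\ Y_j\notin C)=\frac{\cut(C)}2 .
\]
Multiplying by $(1-\alpha_0)^j$ and summing gives $\sum_{v\in C}\deg(v)\ell(v)\le\frac{1-\alpha_0}{2\alpha_0}\cut(C)$. By Markov's inequality, the set
\[
C^g=\{v\in C:\ \ell(v)\le(1-\alpha_0)\phi/\alpha_0\}
\]
has at least half the volume of $C$.

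Fix $v\in C^g$. Let $(Z_j)$ copy $(Y_j)$ before time $\sigma$, move to a uniformly chosen neighbor in $C$ at time $\sigma$, and continue as a lazy walk on $G[C]$. Then $(Z_j)$ is a lazy walk on $G[C]$ from the start. Take an independent time $\tau$ with $\Pr(\tau=j)=\alpha(1-\alpha)^j$ for $j\ge0$. By \eqref{eq:ppr}, $Y_\tau$ has law $p_v$ and $Z_\tau$ has law $\wt p_v$. They agree unless $\sigma\le\tau$, which has probability $\Ebb_v(1-\alpha)^\sigma\le\ell(v)$. Thus $p_v$ and $\wt p_v$ differ by at most $\ell(v)$ on every set.

Apply this first to $S_{\beta,v}\setminus C$, where $\wt p_v$ vanishes:
\[
\beta\vol(S_{\beta,v}\setminus C)\le p_v(S_{\beta,v}\setminus C)\le\ell(v).
\]
Then apply it to $R=C\setminus S_{\beta,v}$, using \eqref{eq:hyp} and $\sum_{u\in R}\deg_C(u)\ge\vol(R)-\cut(C)$:
\[
\tfrac32\beta\bigl(\vol(R)-\cut(C)\bigr)\le\wt p_v(R)\le p_v(R)+\ell(v)\le\beta\vol(R)+\ell(v).
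\]
So $\beta\vol(R)\le2\ell(v)+3\beta\cut(C)$. Since $\beta\cut(C)\le\phi$, adding the two bounds gives
\[
\beta\vol(S_{\beta,v}\,\triangle\,C)\le3\ell(v)+3\phi\le3\phi/\alpha_0.\qedhere
\]
\end{proof}

\section{Population Results}\label{app:pop}

Norms and inner products in this appendix are those of $L^2(\pi)$. The measure $Q(dx,dy)=k(x,y)\pi(dx)\pi(dy)$ is symmetric, with both marginals equal to $\pi$. Put
\[
\cE(f)=\langle f,(I-T)f\rangle=\tfrac12\iint(f(x)-f(y))^2\,dQ .
\]
By the definition of $\Psi$, we have $Q(\cS\times(\cC\setminus\cS))\ge\Psi\pi(\cS)$ whenever $\pi(\cS)\le1/2$.

\begin{lemma}[Cheeger's inequality \cite{lawler,sj}]\label{lem:cheeger}
If $\int f\,d\pi=0$, then $\|Hf\|\le(1-\Psi^2/4)\|f\|$.
\end{lemma}

\begin{proof}
Suppose $g\ge0$ and $\pi(g>0)\le1/2$. Apply the conductance bound to the sets $\{g^2>a\}$, integrate over $a>0$, and use Cauchy--Schwarz:
\[
\Psi\|g\|^2\le\tfrac12\iint|g(x)^2-g(y)^2|\,dQ\le\sqrt{2\cE(g)}\,\|g\|.
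\]
Hence $\cE(g)\ge\Psi^2\|g\|^2/2$. Taking for $g$ the positive and negative parts of $f-m$, where $m$ is a median of $f$, gives
\[
\cE(f)\ge\cE((f-m)_+)+\cE((f-m)_-)\ge\tfrac12\Psi^2\|f-m\|^2\ge\tfrac12\Psi^2\|f\|^2 .
\]
Also $\cE(f)\le2\|f\|^2$. So $\langle f,Hf\rangle=\|f\|^2-\cE(f)/2$ lies between $0$ and $(1-\Psi^2/4)\|f\|^2$. The claim follows because $H$ is self-adjoint and preserves means.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pop}]
Write $f_j=f_j^y$ and $\lambda=1-\Psi^2/4\ge3/4$. Each function $k(x,\cdot)$ has mean $1$ and values in $[0,1/s]$, so $\|k(x,\cdot)\|^2\le1/s$. In particular $\|f_0-1\|\le s^{-1/2}$, and Lemma~\ref{lem:cheeger} gives $\|f_j-1\|\le\lambda^js^{-1/2}$. By Cauchy--Schwarz, for every $x\in\cC$,
\[
|Tf_j(x)-1|=|\langle k(x,\cdot),f_j-1\rangle|\le\lambda^j/s .
\]
The proposition is clear for $j=0$. If it holds for $j$, then
\[
|f_{j+1}(x)-1|\le\tfrac12|f_j(x)-1|+\tfrac12|Tf_j(x)-1|\le\frac{3\lambda^j}{2s}\le\frac{2\lambda^{j+1}}s.\qedhere
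\]
\end{proof}

\section{Sample-to-Population Bounds}\label{app:sample}

We use Hoeffding's inequality \cite[Theorem~2]{hoeffding}: an average of $m$ independent $[0,1]$-valued variables differs from its mean by more than $a$ with probability at most $2e^{-2ma^2}$.

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
For a bounded function $f$ on $\cC$ and $w\in C$, put
\[
Af(w)=\int_\cC K(w,y)f(y)\,d\Pbb(y),\qquad
A_nf(w)=\frac1{n-1}\sum_{z\in C\setminus\{w\}}K(w,z)f(z).
\]
Thus $A1=D$, and $D_n:=A_n1=\deg_C/(n-1)$.

\medskip\noindent\emph{Step 1: Concentration.}
We claim that, with the stated probability,
\begin{equation}\label{eq:event}
|A_nf(w)-Af(w)|\le\varepsilon\quad\text{for all }u,w\in C\text{ and }f\in\{1,sf_0^u,\dots,sf_{t-1}^u\}.
\end{equation}
We may assume $n-1\ge2/\varepsilon$, since otherwise the stated probability is negative. Fix two indices, possibly equal, and condition on the corresponding sample points being $w,u\in\cC$. Each of the $t+1$ functions $f$ is now deterministic, with values in $[0,1]$. So $A_nf(w)$ is an average of $n-1$ independent $[0,1]$-valued terms, one for each sample point other than $w$. All have mean $Af(w)$, except possibly the term for $u$. The mean of $A_nf(w)$ is therefore within $1/(n-1)\le\varepsilon/2$ of $Af(w)$. Hoeffding's inequality with $a=\varepsilon/2$, and a union bound over $(t+1)n^2$ choices, prove the claim.

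\medskip\noindent\emph{Step 2: Following the population walk.}
Assume \eqref{eq:event}. By \eqref{eq:D}, on $C$ we have
\begin{equation}\label{eq:deg}
|D_n-D|\le\varepsilon\le\frac{sD}{8t}\le\frac D{96}.
\end{equation}
Hence $\deg_C\ge1$, and $\wt W=(I+T_n)/2$, where $T_nf=A_nf/D_n$. For each $f$ in \eqref{eq:event} we have $0\le T_nf\le1$, so
\[
|T_nf-Tf|=\frac{|(A_nf-Af)+(D-D_n)T_nf|}{D}\le\frac{2\varepsilon}D\le\frac s{4t}.
\]
Taking $f=sf_j^u$ gives $|\wt Wf_j^u-f_{j+1}^u|\le1/(8t)$ on $C$, for $0\le j<t$. Since $\wt W$ is a stochastic matrix, these errors at most add. On $C$, then,
\begin{equation}\label{eq:tel}
\wt W^tf_0^u=f_t^u+\sum_{j=0}^{t-1}\wt W^{t-1-j}\bigl(\wt Wf_j^u-f_{j+1}^u\bigr)\ge\frac78-\frac18=\frac34 .
\end{equation}

\medskip\noindent\emph{Step 3: The last move.}
For all $u,w\in C$, including $w=u$, where $\wt W(u,u)=1/2$,
\[
\wt W(w,u)\ge\frac{K(w,u)}{2\deg_C(w)}
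=\frac{f_0^u(w)}2\cdot\frac{D(w)D(u)}{D_n(w)D_n(u)}\cdot\frac{\deg_C(u)}{(n-1)^2M}
\ge\frac49\,f_0^u(w)\,\frac{\deg_C(u)}N .
\]
The last inequality uses \eqref{eq:deg} and $(n-1)^2M\le N$. Multiply by $\wt W^t(v,w)$, sum over $w$, and apply \eqref{eq:tel} to obtain \eqref{eq:minor}.
\end{proof}

\section{Proof of the Recovery Theorem}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:main}}

We need the Chernoff bound for U-statistics \cite[Theorem~1 and Section~5]{hoeffding}. If $h$ takes values in $[0,1]$, $F=\frac1{n(n-1)}\sum_{i\ne j}h(x_i,x_j)$, and $0<\eta<1$, then each of the events $F>(1+\eta)\Ebb F$ and $F<(1-\eta)\Ebb F$ has probability at most $\exp(-\lfloor n/2\rfloor\eta^2\Ebb F/3)$.

Let $C=\cC[X]$. Both $\vol(C)$ and $\cut(C)$, divided by $n(n-1)$, are of this form. Take $\eta=1/5$. With probability at least $1-3e^{-\lfloor n/2\rfloor\mu/75}$,
\begin{equation}\label{eq:cv}
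\tfrac45N\le\vol(C)\le\tfrac65N,\qquad
\cut(C)\le\tfrac65n(n-1)\cut_\Pbb(\cC)\le\tfrac65N\Phi .
\end{equation}
(If $\cut_\Pbb(\cC)=0$, then $\cut(C)=0$ almost surely.) So \eqref{eq:cv} and the conclusion of Proposition~\ref{prop:sample} hold together with probability at least $1-\omega_n$. We work on this event.

Multiplying on the left by the stochastic matrix $\wt W$ preserves \eqref{eq:minor}, so that bound holds for every power $j\ge t+1$. Since $t+1\le5\ln(16/s)/\Psi^2$, any $\alpha\le\alpha_*$ has $(1-\alpha)^{t+1}\ge1-\alpha(t+1)\ge9/10$. Keeping only the terms $j\ge t+1$ in the series \eqref{eq:ppr} for $\wt p_v$, we get
\[
\wt p_v(u)\ge(1-\alpha)^{t+1}\frac{\deg_C(u)}{3N}\ge\frac{3\deg_C(u)}{10N}\ge\frac32\beta\deg_C(u)
\]
for all $u,v\in C$ and $\beta\le1/(5N)$. This is \eqref{eq:hyp}. By \eqref{eq:cv}, also $\beta\vol(C)\le1$ and $\phi\le3\Phi/2$. Lemma~\ref{lem:fixed} now supplies the set of good seeds, and for those seeds
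\[
\frac{\vol(S_{\beta,v}\,\triangle\,C)}{\vol(C)}\le\frac{3\cdot\frac32\Phi}{\alpha_0\beta\cdot\frac45N}\le\frac{6\,\Phi}{\alpha_0\beta N}.
\]
\qed

\subsection{Proof of Corollary~\ref{cor:gbt}}

The corollary has content only when $s,\Psi>0$. We check at the end that (A1) and (A2) guarantee this. Since $\ln32=5\ln2$,
\[
\frac{\alpha_\delta}2\le\frac{\ln2}{34}\cdot\frac{\Psi^2}{\ln(32)\ln(16/s)}=\frac{\Psi^2}{170\ln(16/s)}\le\alpha_* .
\]
Apply Theorem~\ref{thm:main} with $\alpha_0=(1-4\delta)^2\alpha_\delta/2$. A $\delta$-well-initialized run has $\alpha\in[\alpha_0,\alpha_*]$, and returns $S_{\beta,v}$ for some $\beta$ with $1/(5(1+2\delta))<\beta N<1/5$. The right side of \eqref{eq:main} is then at most
\[
\frac{60(1+2\delta)}{(1-4\delta)^2}\cdot\frac\Phi{\alpha_\delta}\le60\,\kappa_\delta .
\]

It remains to check positivity. The function $D$ is continuous on $\Rd$, because $\Pbb$ has a density. It is positive on the compact closure of $\cC$, because $\cC$ is open and the density is positive there. So $s>0$.

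The kernel $k$ is then bounded, so $T$ is compact and self-adjoint on $L^2(\pi)$. If $Tf=f$, then $\cE(f)=0$. This makes $f$ almost everywhere constant on each ball in $\cC$ of diameter at most $r$, and hence on the connected set $\cC$. By the spectral theorem there is a $\gamma>0$ with $\cE(f)\ge\gamma\|f\|^2$ for all $f$ of mean zero. Taking $f=\1_\cS-\pi(\cS)$ gives $Q(\cS\times(\cC\setminus\cS))\ge\gamma\pi(\cS)(1-\pi(\cS))$, so $\Psi\ge\gamma/2>0$. \qed

\end{document}
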